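# Non-semisimple maximal subalgebras of the classical Lie algebras in characteristics two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov's theorem says that a maximal subalgebra of a complex simple Lie algebra is semisimple or parabolic. This remains true in very good characteristic, but fails at other primes.

We classify the non-semisimple maximal subalgebras of all simple Lie algebras of types $A$–$D$ over an algebraically closed field of characteristic two, and of $\mathfrak{psl}_N$ in characteristic three. Besides stabilisers of subspaces, they are normalisers of truncated polynomial rings and of Heisenberg algebras, and we determine exactly which of these are maximal. We finish with a reduction theorem for the semisimple maximal subalgebras.

## 1 Introduction

The classification of maximal subalgebras over the complex numbers begins with the theorem of Morozov [Mor56] that the non-semisimple ones are parabolic. Herpel and Stewart [HS16, Theorem C] proved this for the classical types in odd very good characteristic, and Premet [Pre17] proved it for all types in very good characteristic. It fails at other primes; see [Pre17], [PS19, §1] and, for the exceptional types, [Pur18].

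Ten [Ten87] announced a classification for the Lie $p$-algebras of classical type. To our knowledge that note concerns $p>3$, and no classification is known for types $B$, $C$, $D$ when $p=2$, or for $\mathfrak{psl}_N$ when $p\le3$ divides $N$. We settle these cases.

Our families have analogues among the maximal subalgebras of complex matrix Lie superalgebras found by Shchepochkina [Shc13]. To prove that the normaliser $M$ of a small ideal $I$ is maximal, we study the elements $X$ with $[X,I]\subseteq M$. This approach, which comes from the Weisfeiler filtration, was used by Purslow [Pur18] for the exceptional types. Here all calculations are done by hand.

### 1.1 Notation

The field $\Bbbk$ is algebraically closed of characteristic $p\in\{2,3\}$. We identify it with the scalar operators on any vector space.

Let $p=2$, and let $U$ carry a non-degenerate symmetric form $\beta$ with adjoint $*$. Put
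$$\operatorname{Sym}(U)=\{X:X=X^*\},\qquad \operatorname{Alt}(U)=\{X+X^*\}=\{X:\beta(Xu,u)=0\text{ for all }u\}.$$
Then $\operatorname{Alt}(U)$ is an ideal of the Lie algebra $\operatorname{Sym}(U)$, spanned by the maps $u\wedge v=u\,\beta(v,\cdot)+v\,\beta(u,\cdot)$. If $\beta$ is not alternating, it has an orthonormal basis.

If $\beta$ is alternating, then $\operatorname{Sym}(U)=\mathfrak{sp}(U)$ consists of traceless maps, and $\operatorname{Alt}(U)=\mathfrak{so}(U)$ contains $1$. The formula $\tau(X+X^*)=\operatorname{tr}X$ defines a linear form on $\mathfrak{so}(U)$, with $\tau(u\wedge v)=\beta(u,v)$ and $\tau(1)=\frac12\dim U$. Its kernel $\mathfrak{so}'(U)$ is an ideal of $\mathfrak{sp}(U)$, and acts irreducibly on $U$ when $\dim U\ge4$.

Let $V$ have dimension $N$. We consider two situations.

- **Type $A$:** $L=\mathfrak{sl}(V)$ with $N\ge3$.
- **Type $D$:** $p=2$, $V$ has a non-degenerate alternating form $b$, $N=2n\ge6$ and $L=\mathfrak{so}'(V)$.

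In both, $L$ is perfect and $\mathfrak g=L/(L\cap\Bbbk)$ is simple. When $p=2$, the Lie algebras of types $B_n$ and $C_n$ with $n\ge3$ have the algebra $\mathfrak g$ of type $D_n$ as their only non-abelian composition factor, and $\mathfrak{psl}_4$ is the algebra of type $D_3$. See [Hog82] for these facts. We may therefore assume that **$N\neq4$ when $p=2$**.

Write $\overline M$ for the image in $\mathfrak g$ of a subalgebra $M\subseteq L$. Since $L$ is perfect, $M\mapsto\overline M$ is a bijection on maximal subalgebras.

### 1.2 Truncated polynomial rings

Let $\mathcal O_m=\Bbbk[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $\mathcal D_m=\operatorname{End}\mathcal O_m$. The algebra $\mathcal D_m$ is generated by the $x_i$ and $\partial_i$, subject to the Weyl relations and $x_i^p=\partial_i^p=0$. It has a basis of monomials $x^\alpha\partial^\gamma$ with exponents less than $p$. Such a monomial has *degree* $|\alpha|+|\gamma|$ and *order* $|\gamma|$.

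On this basis, $\operatorname{ad}\partial_i$ and $-\operatorname{ad}x_i$ act as the formal derivatives with respect to $x_i$ and $\partial_i$. Every basis monomial is traceless, except the one with all exponents $p-1$.

Let $F_m$ be the span of the $x_i$ and $\partial_i$. Put $H_m=\Bbbk\oplus F_m$ and $\nu_i=x_i\partial_i$, and let $C_j$ be the span of the monomials of degree at most $j$. The symbol $y_i$ stands for either $x_i$ or $\partial_i$. A product of $y_i$ with distinct indices is an *isotropic monomial*.

When $p=2$, let $\int f$ be the coefficient of $x_1\cdots x_m$ in $f$. We give $\mathcal O_m$ the alternating form $\omega(f,g)=\int fg$, for which $x_i^*=x_i$, $\partial_i^*=\partial_i$ and $\nu_i^*=\nu_i+1$.

A *standard decomposition* is an identification $V=U\otimes\mathcal O_m$ with $m\ge1$. In type $D$ we also require $b=\beta\otimes\omega$ for a symmetric form $\beta$ on $U$. We always write $d=\dim U$. By the rule for derivatives, the normalisers of $\mathcal O_m$ and $H_m$ in $\mathfrak{gl}(V)$ are respectively
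$$\mathcal N=\mathfrak{gl}(U)\otimes\mathcal O_m+\sum_i1\otimes\mathcal O_m\partial_i,\qquad \mathcal N'=\mathfrak{gl}(U)\otimes1+1\otimes C_2.$$
Define
$$\mathfrak w(U,m)=L\cap\mathcal N,\qquad \mathfrak s(U,m)=L\cap\mathcal N'.$$

**Lemma 1.1.** *In type $D$ the following hold.*

(a) *$L$ contains $\operatorname{Alt}(U)\otimes\operatorname{Sym}(\mathcal O_m)$ and $\operatorname{Sym}(U)\otimes\mathfrak{so}'(\mathcal O_m)$. If $\beta$ is alternating, it contains $\operatorname{Sym}(U)\otimes\operatorname{Alt}(\mathcal O_m)$.*

(b) *An isotropic monomial omitting some index lies in $\operatorname{Alt}(\mathcal O_m)$, and lies in $\mathfrak{so}'(\mathcal O_m)$ if $m\ge2$. For distinct $i,j,l$ we have $y_i(\nu_j+\nu_l)\in\mathfrak{so}'(\mathcal O_m)$.*

*Proof.* If $A$ or $a$ is self-adjoint, then $A\otimes a+(A\otimes a)^*$ equals $A\otimes(a+a^*)$ or $(A+A^*)\otimes a$, respectively. The value of $\tau$ on it is $\operatorname{tr}A\operatorname{tr}a$. This gives (a).

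For (b), if $\mu$ omits $l$ then $\mu=\mu\nu_l+(\mu\nu_l)^*$. Also $y_i\nu_j\nu_l+(y_i\nu_j\nu_l)^*=y_i(\nu_j+\nu_l)+y_i$. ∎

Thus $H_m\subseteq L$, except possibly in type $D$ with $\beta$ non-alternating and $m=1$. Whenever $H_m\subseteq L$, the images of $\mathfrak w(U,m)$ and $\mathfrak s(U,m)$ in $\mathfrak g$ have non-zero abelian ideals. In particular, these subalgebras are proper.

### 1.3 Block's theorem

**Theorem 1.2** [Blo69]. *Let $R\ne0$ be a finite-dimensional unital associative $\Bbbk$-algebra. Suppose that $0$ and $R$ are the only ideals stable under some set of derivations. Then $R\cong\operatorname{Mat}_e(\Bbbk)\otimes\mathcal O_m$ for some $e\ge1$ and $m\ge0$.*

### 1.4 Overview of results

Sections 2 and 3 contain the arguments common to both primes. Section 4 treats characteristic three.

**Theorem 1.** *Let $p=3$ and $L=\mathfrak{sl}(V)$. A subalgebra $M$ is maximal with $\overline M$ non-semisimple if and only if it is one of the following:*

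(a) *the stabiliser of a non-zero proper subspace of $V$;*

(b) *$\mathfrak w(U,m)$, for any standard decomposition;*

(c) *$\mathfrak s(\Bbbk,m)$, where $N=3^m$.*

Our main result is proved in Section 5.

**Theorem 2.** *Let $p=2$. A subalgebra $M$ of $L$ is maximal with $\overline M$ non-semisimple if and only if it is one of the following.*

*In type $A$:*

(a) *the stabiliser of a non-zero proper subspace of $V$;*

(b) *$\mathfrak w(U,m)$ with $d\ne2$.*

*In type $D$:*

(c) *the stabiliser of a totally isotropic subspace of dimension $j$, where $1\le j\le n$ and $j\ne n-1$;*

(d) *the stabiliser of a non-degenerate subspace of dimension $2a$, where $2\le a\le n-2$ and $a(n-a)$ is even;*

(e) *$\mathfrak w(U,m)$ with $\beta$ alternating and $d\ge4$;*

(f) *$\mathfrak w(U,m)$ with $\beta$ non-alternating, $d\ne2$ and $m\ge3$;*

(g) *$\mathfrak s(U,2)$ with $\beta$ alternating and $d\ge6$;*

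(h) *$\mathfrak s(\Bbbk,m)$, where $N=2^m$ and either $m=3$ or $m\ge4$ is even.*

Each choice of parameters gives one conjugacy class under $\mathrm{GL}(V)$ in type $A$, or under $\mathrm{Sp}(V)$ in type $D$. So there are finitely many classes.

Section 6 gives the following reduction.

**Theorem 3.** *Let $M$ be a maximal subalgebra of $L$ with $\overline M$ semisimple. Then one of the following holds:*

(a) *$L$ has type $D$, and $M$ stabilises a non-degenerate subspace of dimension $2a$ with $a$ and $n-a$ odd and at least $3$;*

(b) *$M=L\cap(\mathfrak{gl}(U)\otimes1+1\otimes\mathfrak{gl}(U'))$, where $V=U\otimes U'$ and both factors have dimension greater than $1$;*

(c) *$\overline M$ has a unique minimal ideal, and its preimage acts irreducibly on $V$.*

We do not determine which subalgebras in (b) and (c) of Theorem 3 are maximal.

## 2 The possible maximal subalgebras

### 2.1 Reducible subalgebras

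**Proposition 2.1.** *In type $A$, the reducible maximal subalgebras are the stabilisers of non-zero proper subspaces, and their images in $\mathfrak g$ are non-semisimple.*

*In type $D$, they are those in Theorem 2(c), (d), which have non-semisimple image, and those in Theorem 3(a), which have semisimple image.*

*Proof.* In type $A$, let $M$ be the stabiliser of $S$. Then $L/M=\operatorname{Hom}(S,V/S)$ is an irreducible $M$-module, and $\operatorname{Hom}(V/S,S)$ is an abelian ideal of $M$. This proves the first statement.

In type $D$, a minimal invariant subspace $S$ of a reducible subalgebra is non-degenerate or totally isotropic, since $S\cap S^\perp$ is invariant. The algebra $\mathfrak{so}_2$ consists of scalars. Hence the stabiliser of an isotropic $(n-1)$-space fixes an isotropic $n$-space, and the stabiliser of a non-degenerate $2$-space fixes a line. It remains to examine the listed stabilisers $M$.

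*Totally isotropic $S$.* Write $V=S\oplus V_0\oplus S'$ with $S'$ isotropic and $V_0=(S+S')^\perp$. This grades $L$, with
$$M=L_{\ge0},\qquad L_1=S\wedge V_0,\qquad L_{-1}=S'\wedge V_0,\qquad L_{-2}=S'\wedge S'.$$
The ideal $L_{>0}$ of $M$ is non-zero and nilpotent. If $V_0=0$, then $L/M$ is irreducible under $\mathfrak{sl}(S)$, so $M$ is maximal.

Suppose $\dim V_0\ge4$, and let $P\supsetneq M$ be a subalgebra. By Engel's theorem, $P$ contains a non-zero $X=X_{-1}+X_{-2}$ with $[L_1,X]\subseteq M$. Since $[X_{-2},s\wedge v]=(X_{-2}s)\wedge v$, we have $X_{-2}=0$. Now $L_{-1}$ is irreducible under $\mathfrak{sl}(S)\oplus\mathfrak{so}'(V_0)$, and $[L_{-1},L_{-1}]=L_{-2}$. So $P=L$.

*Non-degenerate $S$ of dimension $2a$, with $2\le a\le n-2$.* Here $L/M\cong S\otimes S^\perp$ is irreducible, so $M$ is maximal. The projections onto $S$ and $S^\perp$ have $\tau$-values $a$ and $n-a$. If either number is even, the corresponding projection gives a non-zero central element of $\overline M$. If both are odd, then $\overline M\cong\mathfrak{so}'(S)\oplus\mathfrak{so}'(S^\perp)$ is a sum of simple algebras. ∎

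### 2.2 Irreducible subalgebras

Call a unital commutative subalgebra $R\ne\Bbbk$ of $\operatorname{End}V$ *admissible for $M$* if $[M,R]\subseteq R$ and, in type $D$, all its elements are self-adjoint.

**Lemma 2.2.** *Let $M\subseteq L$ act irreducibly on $V$, and let $R$ be admissible for $M$. Then there is a standard decomposition with $R=\mathcal O_m$.*

*In type $D$ with $\beta$ non-alternating we have $m\ge2$, and if $m=2$ then $\Bbbk+\Bbbk x_1$ is also admissible.*

*Proof.* If $J\ne0$ is an $M$-stable ideal of $R$, then $JV=V$, so $J=R$. By Theorem 1.2, $R\cong\mathcal O_m$.

Let $X\in M$ and $\varepsilon^2=0$. The automorphism $1+\varepsilon X$ of $V[\varepsilon]$ is semilinear for the automorphism $1+\varepsilon\operatorname{ad}X$ of $R[\varepsilon]$. Hence the Fitting ideals of the $R$-module $V$ are $M$-stable, so each is $0$ or $R$. Therefore $V$ is free, which settles type $A$.

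In type $D$, define $\langle v,w\rangle\in R^*$ by $r\mapsto b(rv,w)$. This form is symmetric, $R$-bilinear and perfect. The module $R^*$ is free of rank one, generated by any linear form which is non-zero on the one-dimensional socle of $R$.

Let $Q$ be the $\Bbbk$-span of the $\langle v,v\rangle$. For $X\in M$ and $r\in R$,
$$b([X,r]v,v)=b(rv,Xv)+b(Xv,rv)=0.$$
So every $\lambda\in Q$ kills $[M,R]$, and the ideal $\{r:\lambda(rR)=0\}$ is $M$-stable. A non-zero $\lambda\in Q$ is thus non-zero on the socle. It follows that $\dim Q\le1$.

If $Q=0$, then $V$ has a symplectic basis over $R$. Its $\Bbbk$-span is the required $U$.

Suppose $Q=\Bbbk\lambda\neq0$. Then $\lambda(1)=0$, since $b$ is alternating. We change generators so that $\lambda=\int$, as in the usual normal form for volume forms.

Scale $x_1$ so that $\lambda(x_1\cdots x_m)=1$. Take a largest proper subset $I$ of the indices with $\lambda(x^I)\ne0$, and choose $i\in I$. Replace $x_i$ by $x_i+\lambda(x^I)x_ix^{I^c}$. This makes $\lambda(x^I)=0$, and changes $\lambda(x^J)$ only for $J\subseteq I$. Repeating gives $\lambda=\int$.

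Identify $R^*=R\lambda$ with $R$. Then $\langle v,v\rangle\in\Bbbk$ for all $v$, and it is not always zero. The reduction of the form modulo the maximal ideal therefore has an orthonormal basis. Any lift of a basis vector has $\langle v,v\rangle=1$, so the Gram–Schmidt process gives an orthonormal $R$-basis of $V$. Let $U$ be its $\Bbbk$-span.

Finally, in this last case let $X\in M$ and put $\delta=\operatorname{ad}X|_R$. We know that $\int\delta(x_1)=0$. Choose $u$ with $\beta(u,u)=1$ and put $v=u\otimes x_1$. As $x_1^2=0$,
$$0=b(Xv,v)=\int x_1\delta(x_1).$$
For $m=1$ these equations give $\delta=0$, so the maximal ideal of $R$ would be $M$-stable, which is impossible. For $m=2$ they give $\delta(x_1)\in\Bbbk+\Bbbk x_1$. ∎

**Lemma 2.3.** *Let $M\subseteq L$ act irreducibly on $V$, with $\overline M$ non-semisimple and no admissible algebra. Then there is a standard decomposition with $H_m\subseteq\Bbbk+M$ and $M\subseteq\mathfrak s(U,m)$.*

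*Proof.* Let $\mathfrak h$ be the sum of $\Bbbk$ and the preimage of a non-zero abelian ideal of $\overline M$. Then $[\mathfrak h,\mathfrak h]\subseteq\Bbbk$. The centre of $\mathfrak h$ is $\Bbbk$, since otherwise it would generate an admissible algebra.

For $a\in\mathfrak h$, the power $a^p$ commutes with $\mathfrak h$, and $[a^p,M]=(\operatorname{ad}a)^pM\subseteq\Bbbk$. These powers would also generate an admissible algebra unless they are all scalar. So they are scalar.

Lift a symplectic basis of $\mathfrak h/\Bbbk$, and adjust the lifts by scalars so that their $p$-th powers vanish. They satisfy the defining relations of $\mathcal D_m$. Hence $V=U\otimes\mathcal O_m$ and $\mathfrak h=H_m$.

In type $D$, the $x_i$ and $\partial_i$ are self-adjoint. By Schur's lemma, for $u,u'\in U$ the form $(f,g)\mapsto b(u\otimes f,u'\otimes g)$ is a multiple $\beta(u,u')$ of $\omega$. Thus the decomposition is standard. ∎

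**Corollary 2.4.** *Let $M$ be an irreducible maximal subalgebra of $L$. If $R$ is admissible for $M$, then $M=\mathfrak w(U,m)$ with $R=\mathcal O_m$, and $\overline M$ is non-semisimple. If no algebra is admissible and $\overline M$ is non-semisimple, then $M=\mathfrak s(U,m)$.* ∎

## 3 Criteria for maximality

For a space $W$, carrying a non-degenerate symmetric form in type $D$, we use the following notation.

| | $\mathfrak a(W)$ | $\mathfrak d(W)$ | $W$ is *large* if |
|---|---|---|---|
| type $A$, $p=3$ | $\mathfrak{gl}(W)$ | $\mathfrak{sl}(W)$ | $\dim W\ge2$ |
| type $A$, $p=2$ | $\mathfrak{gl}(W)$ | $\mathfrak{sl}(W)$ | $\dim W\ge3$ |
| type $D$, alternating | $\operatorname{Sym}(W)$ | $\mathfrak{so}'(W)$ | $\dim W\ge6$ |
| type $D$, non-alternating | $\operatorname{Sym}(W)$ | $\operatorname{Alt}(W)$ | $\dim W\ge3$ |

Suppose $W$ is large, and write $\mathfrak a=\mathfrak a(W)$, $\mathfrak d=\mathfrak d(W)$. Then $\mathfrak d$ is perfect and irreducible on $W$, and:

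**(P1)** $\mathfrak d$ is an ideal of $\mathfrak a$, $[\mathfrak a,\mathfrak d]=\mathfrak d$, and $\mathfrak d/(\mathfrak d\cap\Bbbk)$ is an irreducible $\mathfrak a$-module of dimension greater than $1$.

In the first three rows, $\mathfrak d$ is simple modulo scalars, so every non-scalar element generates it as an ideal. In the last row, $\mathfrak d$ has basis $t_{ij}=E_{ij}+E_{ji}$ with $i<j$. These vectors have distinct weights for the $E_{ii}\in\mathfrak a$, and $[t_{ij},t_{jl}]=t_{il}$ for distinct indices. This gives the assertions in that case.

If $A\in\operatorname{End}W$ and $[\mathfrak d,A]\subseteq\Bbbk$, then $A$ commutes with $[\mathfrak d,\mathfrak d]=\mathfrak d$, so $A$ is scalar. In particular:

**(P2)** if $A\in\mathfrak a$ and $[\mathfrak d,A]\subseteq\Bbbk$, then $A\in\mathfrak d+\Bbbk$.

For $p=2$ and $m\ge2$, the monomials $y_iy_j$ with $i\ne j$ act on $F_m$ as the root vectors of $\mathfrak{so}_{2m}$, and so act irreducibly. It follows that (P1) and (P2) also hold for an alternating space of dimension $4$. Indeed, we may take $W=\mathcal O_2$, where $\mathfrak d=H_2$ by Lemma 1.1 and dimension. Then (P2) follows from the rule for derivatives.

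**Lemma 3.1.** *Let $V=W\otimes\mathcal O_s$ be a standard decomposition with $W$ large. A subalgebra $P\subseteq L$ containing $\mathfrak d(W)\otimes H_s$ is equal to $L$.*

*Proof.* First let $p=3$ and $\dim W=2$. We have
$$[(E_{11}-E_{22})\otimes y,\;E_{12}\otimes a]=E_{12}\otimes(ya+ay),$$
and $ya+ay$ equals $2ya$ up to terms of lower degree for $y\in F_s$. Induction on degree gives $E_{12}\otimes\mathcal D_s\subseteq P$. The same holds for $E_{21}$, and these two blocks generate $L$.

In all other cases, choose a basis $(w_i)$ of $W$ and an involution $i\mapsto i'$ of the indices as follows. In type $A$ take any basis and $i'=i$. In type $D$ take an orthonormal or symplectic basis with $\beta(w_i,w_j)=\delta_{i'j}$. The involution has at least three orbits.

For $i,j$ in different orbits, put
$$t_{ij}(a)=E_{ij}\otimes a\quad\text{(type }A),\qquad t_{ij}(a)=E_{ij}\otimes a+E_{j'i'}\otimes a^*\quad\text{(type }D).$$
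For indices in three different orbits we have $[t_{ij}(a),t_{jl}(c)]=t_{il}(ac)$. So the elements $a$ with every $t_{ij}(a)\in P$ form an associative algebra. It contains $H_s$, and hence equals $\mathcal D_s$.

In type $A$, $P$ now contains all off-diagonal blocks, and these generate $L$. In type $D$, the orbits give an orthogonal decomposition $V=\bigoplus V_o$, and $P\supseteq V_o\wedge V_{o'}$ for $o\ne o'$. For $u,u'\in V_o$ and $v,v'\in V_{o'}$,
$$[u\wedge v,u'\wedge v']=b(v,v')\,u\wedge u'+b(u,u')\,v\wedge v'.$$
These elements span the kernel of $\tau$ on $\mathfrak{so}(V_o)\oplus\mathfrak{so}(V_{o'})$. Thus $P=L$. ∎

For the rest of this section, fix a standard decomposition. In type $D$, assume that $\beta$ is alternating or $m\ge3$. By Lemma 1.1, or by taking traces, $L$ contains
$$\mathfrak a(U)\otimes1,\qquad \mathfrak d(U)\otimes\mathcal O_m,\qquad \mathfrak d(U)\otimes H_m,\qquad H_m,\qquad y_iy_j\ \ (i\ne j).$$

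**Lemma 3.2.** *Let $M\subsetneq P\subseteq L$ be subalgebras.*

(a) *If $M=\mathfrak w(U,m)$, then $P\setminus M$ contains an element*
$$X=\sum_iA_i\otimes\partial_i+1\otimes q+Y,$$
*where $A_i\in\mathfrak a(U)$, $q$ is a homogeneous quadratic polynomial in the $\partial_i$, and $Y\in\mathcal N$.*

(b) *If $M=\mathfrak s(U,m)$, then $P\setminus M$ contains an element*
$$X=\sum_yA_y\otimes y+1\otimes\varphi+Y,$$
*where $y$ runs over the $x_i$ and $\partial_i$, $\varphi$ is a combination of cubic basis monomials, and $Y\in\mathcal N'$.*

*Proof.* The operators $\operatorname{ad}x_i$ and $\operatorname{ad}\partial_i$ commute and are nilpotent. They have a common non-zero null vector in $P/M$, so there is $X\in P\setminus M$ with $[H_m,X]\subseteq M$.

Write $X=\sum A_{\alpha\gamma}\otimes x^\alpha\partial^\gamma$. An element lies in $\mathcal N$ exactly when its coefficients vanish in order at least $2$ and are scalar in order $1$. It lies in $\mathcal N'$ exactly when they vanish in degree at least $3$ and are scalar in degrees $1$ and $2$. Applying these conditions to the formal derivatives of $X$ gives the stated forms.

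In case (a) of type $D$, the element $Y+Y^*$ has order $0$. So $X=X^*$ forces $A_i=A_i^*$. ∎

**Lemma 3.3.** *Suppose that $U$ is large, or alternating of dimension $4$. Every subalgebra $P\supsetneq\mathfrak w(U,m)$ of $L$ contains $\mathfrak d(U)\otimes H_m$.*

*Proof.* Write $\mathfrak a=\mathfrak a(U)$ and $\mathfrak d=\mathfrak d(U)$, and let $T$ be the span of the $\partial_i$. Take $X$ as in Lemma 3.2(a). Congruences below are modulo $\mathfrak{gl}(U)\otimes\mathcal O_m$.

Suppose some $A_i$ is non-scalar. If some $A_i\notin\mathfrak d+\Bbbk$, use (P2) to choose $B\in\mathfrak d$ with $[B,A_i]$ non-scalar. Otherwise use (P1) to choose $B\in\mathfrak a$ with some $[B,A_i]$ non-scalar. In either case all the $[B,A_i]$ lie in $\mathfrak d$, and
$$[B\otimes1,X]\equiv\sum_i[B,A_i]\otimes\partial_i.$$

If all the $A_i$ are scalar, then $q\ne0$. Choose $j$ with $[x_j,q]\ne0$ and a non-scalar $B\in\mathfrak d$. Then
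$$[B\otimes x_j,X]\equiv B\otimes[x_j,q].$$

In each case the right side lies in $\mathfrak d\otimes T\subseteq L$. The difference of the two sides therefore lies in $\mathfrak w(U,m)$. So $P$ contains an element of $\mathfrak d\otimes T$ outside $\Bbbk\otimes T$.

The module $(\mathfrak d/(\mathfrak d\cap\Bbbk))\otimes T$ is irreducible under $\mathfrak a\otimes1$ together with the $x_i\partial_j$, $i\ne j$. Hence $P\cap(\mathfrak d\otimes T)$ maps onto it. Since $[\mathfrak a,\mathfrak d]=\mathfrak d$, we obtain $\mathfrak d\otimes T\subseteq P$. The rest of $\mathfrak d\otimes H_m$ already lies in $\mathfrak w(U,m)$. ∎

Lemmas 3.1 and 3.3 give the following.

**Proposition 3.4.** *Let $U$ be large, and in type $D$ assume that $\beta$ is alternating or $m\ge3$. Then $\mathfrak w(U,m)$ is maximal.* ∎

We shall also use weights. Give $x_i$ weight $\epsilon_i$ and $\partial_i$ weight $-\epsilon_i$, and order $\mathbb Z^m$ lexicographically. The operators $\operatorname{ad}(x_ix_j)$, and $\operatorname{ad}(x_i\partial_j)$ for $i<j$, raise weights. So a non-zero subspace of $C_3/C_2$ stable under them contains a non-zero vector killed by all of them. We call such a vector *primitive*.

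## 4 Maximal subalgebras in characteristic three

Let $p=3$. When $d=1$ we have $\mathfrak s(\Bbbk,m)=C_2$ and $\mathfrak w(\Bbbk,m)=\mathcal N$, since these consist of traceless operators.

**Proposition 4.1.** *The subalgebras $\mathfrak s(\Bbbk,m)$ and $\mathfrak w(\Bbbk,m)$ are maximal in $\mathfrak{sl}(\mathcal O_m)$.*

*Proof.* Write $\xi_i$ for the leading term of $\partial_i$. Quadratic elements act on $C_3/C_2$ by the bracket
$$\{f,g\}=\sum_i(f_{\xi_i}g_{x_i}-f_{x_i}g_{\xi_i})$$
of truncated polynomials.

Let $P\supsetneq C_2$ be a subalgebra of $L$. By Lemma 3.2, $\Phi=(P\cap C_3)/C_2$ is non-zero, so it contains a primitive vector $\varphi$. The equations $x_i\varphi_{\xi_i}=0$ give $\varphi=f(x)+\sum c_ix_i^2\xi_i$. If $m=1$, then $\varphi$ is a multiple of $x_1^2\xi_1$.

If $m\ge2$, then $\{x_ix_j,\varphi\}=0$ gives $c_i=c_j=0$ for $i\ne j$. The equations $x_if_{x_j}=0$ for $i<j$ then make $f$ a multiple of $x_1^2x_2$. We have
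$$\{\xi_2^2,x_1^2x_2\}=2x_1^2\xi_2,\qquad \{\xi_1\xi_2,x_1^2x_2\}-\{x_2\xi_1,x_1^2\xi_2\}=2x_1^2\xi_1.$$

Thus $x_1^2\xi_1\in\Phi$ in every case, and so is $\{\xi_1^2,x_1^2\xi_1\}=x_1\xi_1^2$. Hence $P$ contains $\mathfrak{sl}(\mathcal O_1)$, acting in the first variable. This finishes the case $m=1$.

For $j>1$ we have $x_1y_j\in P$, and so $\mathfrak{sl}(\mathcal O_1)\otimes y_j\subseteq P$. Lemma 3.1 with $W=\mathcal O_1$ gives $P=L$.

Now let $P\supsetneq\mathfrak w(\Bbbk,m)$. By Lemma 3.2, $P$ contains a non-zero quadratic form in the $\partial_i$. These forms make an irreducible module for the $x_i\partial_j$, so $P\supseteq C_2$. As $x_1^2\partial_1\in P\setminus C_2$, the first part gives $P=L$. ∎

*Proof of Theorem 1.* The listed subalgebras are maximal by Propositions 2.1, 3.4 and 4.1, and have non-semisimple image.

For the converse, Proposition 2.1 and Corollary 2.4 leave only $\mathfrak s(U,m)$ with $d\ge2$. This lies in the proper subalgebra $L\cap(\mathfrak{gl}(U)\otimes1+1\otimes\mathcal D_m)$. The inclusion is strict because of $1\otimes x_1^2\partial_1$. ∎

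## 5 Maximal subalgebras in characteristic two

Let $p=2$. Put $z=\nu_1+\dots+\nu_m$. Then
$$z^2=z,\qquad zy+yz=y\quad(y\in F_m),\tag{1}$$
so $z$ commutes with every product of two elements of $F_m$.

### 5.1 Generating the orthogonal algebra

**Lemma 5.1.** *Let $V=\mathcal O_m$ be of type $D$, with $m\ge3$.*

(a) *For $m=3$, the subalgebra $\mathfrak s(\Bbbk,3)$ is maximal. It is generated by $H_3$ and the $y_iy_j$ with $i\ne j$.*

(b) *A subalgebra $P\subseteq L$ containing $H_m$, all $y_iy_j$ with $i\ne j$, and $x_1(\nu_2+\nu_3)$ is equal to $L$.*

*Proof.* Let $m=3$, so that $\dim L=27$. We have $[x_ix_j,\partial_i\partial_j]=\nu_i+\nu_j+1$. So the subalgebra generated in (a) contains $H_3$, the twelve monomials $y_iy_j$, and $\nu_1+\nu_2$ and $\nu_2+\nu_3$. These span a subspace of $C_2$ of dimension $21$.

The six elements $y_i(\nu_j+\nu_l)$ with $\{i,j,l\}=\{1,2,3\}$ lie in $L$ and are independent modulo $C_2$. Hence the $21$-dimensional space is $\mathfrak s(\Bbbk,3)$. The six elements are congruent to the $y_iz$ modulo $C_2$. By (1), the quotient $L/\mathfrak s(\Bbbk,3)$ is isomorphic to $F_3$ as a module for the $y_iy_j$, and so is irreducible. This proves (a).

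For (b), part (a) shows that $P$ contains $\mathfrak{so}'(\mathcal O_3)$, acting in the first three variables. For $j>3$ we have $x_1y_j\in P$, and therefore $\mathfrak{so}'(\mathcal O_3)\otimes y_j\subseteq P$. Apply Lemma 3.1 with $W=\mathcal O_3$. ∎

### 5.2 Normalisers of truncated polynomial rings

**Proposition 5.2.** *The subalgebras in Theorem 2(b), (e) and (f) are maximal.*

*Proof.* Proposition 3.4 leaves the cases $d=1$, and $d=4$ with $\beta$ alternating. Let $P\supsetneq\mathfrak w(U,m)$ be a subalgebra of $L$.

Suppose $d=1$. Then $m\ge3$, and all $\partial_i\partial_j$ lie in $L$. By Lemma 3.2, $P$ contains a non-zero combination of them. Their span is irreducible under the $x_i\partial_j$ with $i\ne j$, so $P$ contains them all. In type $D$, the element $x_1(\nu_2+\nu_3)$ lies in $\mathfrak w(\Bbbk,m)$, and Lemma 5.1(b) gives $P=L$.

In type $A$, $P$ contains every operator of order at most $1$. For distinct $i,j,l$ it therefore contains
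$$[\partial_i\partial_l,x_l\nu_j]=\partial_i\nu_j\qquad\text{and}\qquad[x_l\nu_i,\partial_l\nu_j]=\nu_i\nu_j.$$
So $P$ contains $\mathfrak{gl}(\mathcal O_2)$, acting in the first two variables. It also contains $x_1y_j$ for $j>2$, and hence $\mathfrak{sl}(\mathcal O_2)\otimes y_j$. Lemma 3.1 gives $P=L$.

Suppose $d=4$ and $\beta$ is alternating. Identify $U$ with $\mathcal O_2$ in two new variables, indexed by $m+1$ and $m+2$. Then $V=\mathcal O_{m+2}$. By Lemma 3.3, $P\supseteq H_2\otimes H_m$. For distinct $i,j\le m$, it follows that $P$ contains
$$[x_{m+1}\partial_i,\partial_{m+1}\partial_j]=\partial_i\partial_j.$$
All other isotropic quadratic monomials lie in $\mathfrak w(U,m)$ or in $H_2\otimes H_m$. Finally,
$$x_1(\nu_{m+1}+\nu_{m+2})\in\operatorname{Alt}(U)\otimes\mathcal O_m\subseteq\mathfrak w(U,m).$$
After renumbering the variables, Lemma 5.1(b) gives $P=L$. ∎

### 5.3 Normalisers of Heisenberg algebras

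A cubic basis monomial is either isotropic or of the form $y_i\nu_j$ with $i\ne j$. The map $\Delta(\varphi)=\varphi+\varphi^*$ kills those of the first kind and sends $y_i\nu_j$ to $y_i$. Also $c+c^*$ is scalar for $c\in C_2$. So in type $D$, the element $X=X^*$ of Lemma 3.2(b) satisfies
$$\sum_y(A_y+A_y^*)\otimes y=1\otimes\Delta(\varphi).\tag{2}$$

**Proposition 5.3.** *The subalgebras in Theorem 2(g) and (h) are maximal.*

*Proof.* Let $P\supsetneq\mathfrak s(U,m)$ be a subalgebra of $L$, and take $X$ as in Lemma 3.2(b).

*Case (g).* Since $m=2$, the map $\Delta$ is injective on the span of the cubic monomials. If all the $A_y$ were scalar, (2) would give $\varphi=0$, and so $X\in\mathfrak s(U,2)$. Hence some $A_y$ is non-scalar. By (2), every $A_y+A_y^*$ is scalar.

Put $\mathfrak d=\mathfrak{so}'(U)$. Then $[\mathfrak d,A_y]\subseteq\operatorname{Sym}(U)$, and $[\mathfrak d,[\mathfrak d,A_y]]\subseteq\mathfrak d$. As $U$ is large, we can bracket $X$ twice with suitable elements of $\mathfrak d\otimes1$ and keep some coefficient non-scalar. The result is
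$$\sum_yA'_y\otimes y+A'\otimes1\in P,$$
with all $A'_y\in\mathfrak d$, not all scalar. The sum over $y$ lies in $L$, so $A'\otimes1\in\mathfrak s(U,2)$, and the sum lies in $P$.

The module $(\mathfrak d/(\mathfrak d\cap\Bbbk))\otimes F_2$ is irreducible under $\mathfrak d\otimes1$ and the $y_1y_2$. Since $\mathfrak d$ is perfect, we get $\mathfrak d\otimes H_2\subseteq P$. Lemma 3.1 gives $P=L$.

*Case (h).* The case $m=3$ is Lemma 5.1(a), so let $m\ge4$ be even. The image $\Phi$ of $P\cap C_3$ in $C_3/C_2$ is non-zero. It is killed by $\Delta$, because the elements of $P$ are self-adjoint. Let $\varphi\in\Phi$ be primitive. Each weight component of $\varphi$ is primitive or zero, and is killed by $\Delta$.

A component of weight $\pm\epsilon_i$ has the form $y_i\sum_{j\ne i}c_j\nu_j$. For distinct $j,l\ne i$, bracketing with $x_jx_l$ gives $(c_j+c_l)y_ix_jx_l$. So all the $c_j$ equal some $c$. Applying $\Delta$ gives $(m-1)c=0$, whence $c=0$.

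Every other component is a multiple of an isotropic monomial $\mu$, and $\mu$ omits some index $l$. If $\mu$ contains $\partial_j$, then $\operatorname{ad}(x_lx_j)$ does not kill it. If $\mu$ contains $x_j$ and omits an index $l<j$, then $\operatorname{ad}(x_l\partial_j)$ does not kill it. Thus $\varphi$ is a multiple of $x_1x_2x_3$.

This monomial lies in $L$, and $L\cap C_2\subseteq P$, so it lies in $P$. Then so does
$$[\partial_2\partial_3,x_1x_2x_3]+x_1=x_1(\nu_2+\nu_3).$$
Lemma 5.1(b) gives $P=L$. ∎

### 5.4 Completing the classification

*Proof of Theorem 2.* The listed subalgebras are maximal by Propositions 2.1, 5.2 and 5.3, and have non-semisimple image.

Conversely, let $M$ be maximal with $\overline M$ non-semisimple. By Proposition 2.1 we may assume that $M$ is irreducible.

We use one observation twice. If $d=2$, choose a non-zero $\eta\in\operatorname{End}U$ with $\eta^2=0$. In type $D$ take $\eta=u\,\beta(u,\cdot)$ for a non-zero isotropic $u$, so that $\eta$ is self-adjoint. Since $p=2$,
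$$[\mathfrak{gl}(U),\eta]\subseteq\Bbbk+\Bbbk\eta.\tag{3}$$

**Suppose that $M$ has an admissible algebra.** Choose one of largest dimension. By Corollary 2.4, $M=\mathfrak w(U,m)$. If $d=2$, then (3) shows that the larger algebra $\Bbbk[\eta]\otimes\mathcal O_m$ is admissible. So $d\ne2$.

This places $M$ in (b), (e) or (f), unless $\beta$ is non-alternating and $m=2$. In that case $\Bbbk+\Bbbk x_1$ is admissible by Lemma 2.2. The corresponding decomposition has $m=1$, so its form $\beta$ is alternating, of dimension $N/2\ge4$. Hence $M$ is as in (e).

**Suppose that $M$ has no admissible algebra.** Then $M=\mathfrak s(U,m)$. We have $m\ge2$, since for $m=1$ the algebra $\Bbbk+\Bbbk x_1$ would be admissible. There are three cases.

*Case 1: $d\ge2$, with $m\ge3$ if the type is $D$.* Put $\mathfrak t=L\cap(\mathfrak{gl}(U)\otimes1+1\otimes\mathcal D_m)$. It does not contain $B\otimes x_1\in L$, for a non-scalar $B\in\mathfrak a(U)$. It contains $M$ strictly, because of $x_1\nu_2$ in type $A$ and $x_1(\nu_2+\nu_3)$ in type $D$. This contradicts maximality.

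*Case 2: type $D$ and $m=2$.* Write a general element of $M$ as $X=B\otimes1+1\otimes c$ with $c\in C_2$.

If $\beta$ is non-alternating, choose $u$ with $\beta(u,u)=1$. The equation $b(X(u\otimes f),u\otimes f)=0$ gives
$$c\in\operatorname{Alt}(\mathcal O_2)=H_2+\Bbbk(\nu_1+\nu_2).$$
Then $\Bbbk+\Bbbk x_1$ is admissible, a contradiction. So $\beta$ is alternating.

If $d=2$, then $\Bbbk[\eta]\otimes1$ is admissible by (3), again a contradiction.

If $d=4$, identify $U$ with $\mathcal O_2$ and $V$ with $\mathcal O_4$. The condition $X=X^*$ makes $B+B^*$ scalar. Such $B$ form a space of dimension $11$ containing $C_2\subseteq\mathcal D_2$, and so equal to it. Hence $M\subseteq\mathfrak s(\Bbbk,4)$. The inclusion is strict because of $x_1\otimes x_1$, contradicting maximality.

Therefore $d\ge6$, and $M$ is as in (g).

*Case 3: $d=1$.* Then $m\ge3$. By (1), for $y,y',y''\in F_m$ we have
$$[y,y'z]=[y,y']z+y'y,\qquad [yy',y''z]=[yy',y'']z,\qquad (yz)(y'z)=0.$$
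So $K=C_2+F_mz$ is a Lie algebra. It does not contain $x_1x_2x_3$, and it contains
$$x_1z=x_1(\nu_2+\dots+\nu_m)\notin C_2.$$
In type $A$ both of these elements lie in $L$. By Lemma 1.1, the same is true in type $D$ for odd $m\ge5$. In those cases $M\subsetneq L\cap K\subsetneq L$, a contradiction. So the type is $D$, and $M$ is as in (h). ∎

## 6 Semisimple maximal subalgebras

*Proof of Theorem 3.* If $M$ is reducible, then (a) holds by Proposition 2.1. Assume that $M$ is irreducible. By Corollary 2.4 it has no admissible algebra.

Let $I$ be the preimage of a minimal ideal of $\overline M$, and let $\mathcal E$ be the unital associative algebra generated by $I$. Take an irreducible $I$-submodule $V_0$ of $V$, and put $V_{j+1}=V_j+MV_j$. Each $X\in M$ induces an $I$-homomorphism $V_j/V_{j-1}\to V_{j+1}/V_j$, where $V_{-1}=0$. So every composition factor of the $I$-module $V$ is isomorphic to $V_0$, and $\mathcal E/\operatorname{rad}\mathcal E$ is simple.

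A non-zero $M$-stable ideal $J$ of $\mathcal E$ satisfies $JV=V$. It is therefore not nilpotent, and must equal $\mathcal E$. By Theorem 1.2, $\mathcal E\cong\operatorname{Mat}_e(\Bbbk)\otimes\mathcal O_m$.

The centre $R=\mathcal O_m$ of $\mathcal E$ is $M$-stable. As in Lemma 2.2, its only $M$-stable ideals are $0$ and $R$. In type $D$, the involution $*$ preserves $R$ and commutes with $\operatorname{ad}M$. The elements $r+r^*$ then generate a proper $M$-stable ideal of the local ring $R$, so they vanish. Thus $R$ would be admissible if $m>0$, and we conclude that $m=0$.

Now $V=U\otimes U'$ with $\mathcal E=\operatorname{End}U$, and $\dim U>1$ because $I$ is non-abelian. The normaliser of $\mathcal E$ is $\mathfrak{gl}(U)\otimes1+1\otimes\mathfrak{gl}(U')$.

Suppose $\dim U'>1$. This normaliser cannot contain $L$. Otherwise $L\cap\mathcal E$ would be an ideal of $L$ containing $I$, hence equal to $L$, and $L$ would be reducible. So (b) holds.

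We are left with the case where the preimage of every minimal ideal of $\overline M$ is irreducible. If $I$ and $I'$ were two different such preimages, then $[I,I']\subseteq\Bbbk$. It would follow that $[I',I']$ commutes with $I$, and so consists of scalars. This contradicts the semisimplicity of $\overline M$. Hence (c) holds. ∎
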